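# Patching and the Oka principle over the open arithmetic disc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be the fraction field of the ring of power series with integer coefficients that converge on the open unit disc. J. Poineau conjectured that every finite group is the Galois group of a regular extension of $E(T)$. We prove this for all supersolvable groups, hence for all nilpotent groups, and for a somewhat larger class of solvable groups. The corresponding statement over $\mathbf Q$ is open already for $p$-groups. The proof patches points of Hurwitz spaces. Its main step is a Scholz–Reichardt argument on complex surfaces fibred over the disc, with the Oka principle in place of class field theory.

## Introduction

Call a finite group *regular* over a field $k$ if it is the Galois group of an extension of $k(T)$ in which $k$ is algebraically closed. The geometric form of the inverse Galois problem asks whether every finite group is regular over $\mathbf Q$. This is open even for $p$-groups, although A. Scholz, H. Reichardt and I. Shafarevich realized these over $\mathbf Q$ itself (*cf.* [Se2], chapter 2). The general method available over $\mathbf Q(T)$ iterates split extensions with abelian kernel and passes to quotients. It already misses groups of order $64$ (*cf.* [De]).

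D. Harbater introduced a scale of fields that approach $\mathbf Q(X)$. Let $\mathbf Z_{r^-}[\![X]\!]$ be the ring of integer power series converging for $|X|<r$. For $r>1$ it is $\mathbf Z[X]$, and regularity over its fraction field amounts to regularity over $\mathbf Q$. For $r<1$, every finite group is regular over its fraction field, which contains a large field by a theorem of A. Fehm and E. Paran (*cf.* [FP1]). There remains the critical radius, and the field
$$E=\operatorname{Frac}(\mathbf Z_{1^-}[\![X]\!]).$$
Every finite group is a Galois group over $E$ (*cf.* [Ha3], and [Po] for a geometric proof), and many split embedding problems over $E$ are solvable (*cf.* [FP2]). These results concern extensions of $E$ itself. J. Poineau conjectured that every finite group is regular over $E$, and over its analogue for any number field (*cf.* [Po], end of §2.4). As far as we know, the literature establishes this only for groups already known to be regular over $\mathbf Q$. We prove the following.

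**Theorem.** *Every finite supersolvable group, and in particular every finite nilpotent group, is the Galois group of a regular extension of $E(T)$.*

We do not prove the conjecture for arbitrary groups, and we obtain nothing new over $\mathbf Q$.

Section 1 describes the strategy. In section 2, we arrange Hurwitz spaces in a tower and find points on them over $\operatorname{Frac}(\mathbf Z[\![X]\!])$, by the classical patching of D. Harbater and Q. Liu (*cf.* [Ha2], [Li]). Section 3 contains the main construction, which climbs one storey of the tower over the whole complex disc. The idea of keeping decomposition groups cyclic, by adding ramification at split points, is that of Scholz and Reichardt. Supersolvable groups play a similar role in the work of Y. Harpaz and O. Wittenberg over number fields (*cf.* [HW]). The use of fibrewise exponentials to produce large holomorphic curves is familiar from elliptic fibrations (*cf.* [BL]).

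Section 4 matches the two constructions. It follows the pattern of intersection and factorization of [HH], and rests on the device of rounding Taylor coefficients from [Ha1]. The topological and arithmetic lemmas are proved in two appendices.

**Notations.** We write $\mathbf D$ for the open unit disc and $F=\operatorname{Frac}(\mathbf Z[\![X]\!])$. The field of meromorphic functions on $\mathbf D$ is $M_{\mathbf C}$, and $M$ is the subfield of those with real Laurent expansion at $0$. We give $\Omega=\mathbf R(\!(X)\!)$ its $X$-adic topology and write $\Omega^c$ for the subfield of convergent series. The fields $E$, $F$, $M$ and $\Omega^c$ all lie in $\Omega$.

A variety $W$ over $\Omega^c$ specializes to a real variety $W_x$ for small $x>0$, and a point $w\in W(\Omega^c)$ specializes to $w(x)\in W_x(\mathbf R)$.

## 1. Patching strategy

We have $E=F\cap M$ (lemma B.2). An $\Omega$-point of an $E$-variety is therefore $E$-rational as soon as it is defined over both $F$ and $M$. We apply this remark to Hurwitz spaces.

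Give $F$ the topology in which the nonzero ideals of $\mathbf Z[\![X]\!]$ form a basis of neighbourhoods of $0$. The implicit function theorem holds for this topology, so covers over $F$ are easy to construct and to perturb. The difficulty is to find among them one that is meromorphic on all of $\mathbf D$. We do so along a chief series of the group, in three steps.

1. Construct a cover over $F$ with the full group. Any small perturbation of one of its quotients still lifts to the full group.
2. Lift a given quotient by one step over $M$, leaving the class of the new branch divisor free to move by the exponential of any holomorphic vector.
3. Choose the Taylor coefficients of this vector so that the lift is defined over $F$ and is close to the one provided by step 1.

**We fix the following data until section 4.2:**

- a prime $p$ and a finite group $H$ of order prime to $p$, with $H=1$ if $p=2$;
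- a geometrically connected $H$-cover $V_0\to\mathbf P^1_E$, unramified at $\infty$, with an $E$-point $\xi_0$ above $\infty$;
- a group $G=N\rtimes H$ and subgroups $N=N_0\supset\dots\supset N_r=1$, normal in $G$, with each $Z_j=N_{j-1}/N_j$ of order $p$.

We put $G_j=G/N_j$ and $\omega=e^{2\pi\sqrt{-1}/p}$.

## 2. Covers over formal power series

### 2.1. Marked covers

Let $m=4|N|$, and let $\mu_m^*$ be the $E$-scheme of primitive $m$-th roots of unity. A *type of level $j$* is a cyclic $p$-subgroup $\tau$ of $G_j$ containing $Z_j$. For each type, choose $c_\tau\in N$ whose image generates $\tau$, and put $g_\tau=c_\tau^{|\tau|/p}$. The image of $g_\tau$ in $G_j$ generates $Z_j$. We keep the letters $c_\tau$ and $g_\tau$ for the images of these elements in quotients of $G$.

Let $n_1,\dots,n_r$ be positive integers.

**Definition 2.1.** A *marked cover of level $j$* over an extension $k$ of $E$ consists of a $G_j$-cover $V\to\mathbf P^1_k$ lifting $V_0$, a $k$-point $\xi$ above $\xi_0$, and, for each type $\tau$ of level at most $j$, a reduced divisor $\Delta_\tau$ on $(V/\langle c_\tau\rangle)\times\mu_m^*$. Over $\bar k$, the parts $\Delta_{\tau,\zeta}$ of these divisors, for $\zeta\in\mu_m^*$, must satisfy three conditions.

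*i)* If $\tau$ has level $l$, then $\Delta_{\tau,\zeta}$ has $n_l$ points. The points of all the $\Delta_{\tau,\zeta}$ have pairwise distinct images in $\mathbf P^1$, different from $\infty$ and from the branch points of $V_0$.

*ii)* The map $V\to V_0$ is étale away from these images.

*iii)* Each point of $V$ above $\Delta_{\tau,\zeta}$ has stabilizer $\langle g_\tau\rangle$. The element $g_\tau$ acts on its tangent line by $\zeta^{m/e}$, where $e$ is the order of $g_\tau$ in $G_j$.

Such a cover is geometrically connected, because each of its successive layers of degree $p$ is ramified. Its genus depends only on $n_1,\dots,n_j$. **We choose the $n_j$ successively so that $n_j\ge 2g+|G|$, where $g$ is the genus in level $j-1$.**

Pointed covers have no automorphisms. By the theory of Hurwitz spaces (*cf.* [FV], [RW]), marked covers of level $j$ have a fine moduli scheme $\mathscr H_j$ over $E$. It is finite and étale over the configuration space of the images of the $\Delta_\tau$ in $\mathbf A^1\times\mu_m^*$. In particular, the quotient maps
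$$\mathscr H_r\to\dots\to\mathscr H_1\to\mathscr H_0=\operatorname{Spec}E$$
are smooth.

### 2.2. Local construction of cyclic covers

Let $g\in N$ have order $e$. Over $\bar{\mathbf Q}$, there is a unique $\langle g\rangle$-cover $V_g$ of the line, pointed above $\infty$, which is branched only at the points $T=\zeta\in\mu_m^*$ and is totally ramified there, with $g$ acting on the tangent line by $\zeta^{m/e}$. It exists because the monodromies at $\zeta$ and $\zeta^{-1}$ cancel. By uniqueness, it descends to $\mathbf Q$.

**Proposition 2.2.** *The set $\mathscr H_r(F)$ is not empty.*

*Proof.* We first work over the complete field $F(\!(s)\!)$. The cover $V_0$ is trivial on a disc around $\infty$, and $\xi_0$ singles out a sheet. Inside this disc, choose disjoint closed discs with rational centres and radii that avoid $\infty$, taking $n_l$ of them for each type $\tau$ of level $l$.

On such a disc $\{|u|\le1\}$, consider $V_{g_\tau}$ in the variable $u/s^\nu$. For large $\nu$, it is trivial on $\{|s|\le|u|\le1\}$, with a distinguished sheet. Along these annuli, glue the covers $\operatorname{Ind}_{\langle g_\tau\rangle}^G V_{g_\tau}$ to the cover $\operatorname{Ind}_H^G V_0$ of the exterior. The result is algebraic by GAGA, and it lifts $V_0$. The ramification points of the distinguished copies of the $V_{g_\tau}$ provide a marking.

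Thus $\mathscr H_r$ has a point over $F(\!(s)\!)$. The field $F$ is large (*cf.* [Pop2], or lemma B.3), hence existentially closed in $F(\!(s)\!)$ (*cf.* [Pop1], proposition 1.1). ∎

### 2.3. One storey of the tower

Fix a marked cover $V$ of level $j-1$ over $E$, and let $W$ be the fibre of $\mathscr H_j$ above it. Write $Q=G_{j-1}$, $Q'=G_j$ and $Z=Z_j$.

Let $\mathscr C$ be the disjoint union of the curves $(V/\langle c_\tau\rangle)\times\mu_m^*$ for $\tau$ of level $j$, and let $\mathfrak m\subset\mathscr C$ be the fibre above $\infty$. We use three $E$-varieties.

- $\mathrm{Div}$ parametrizes effective divisors on $\mathscr C\setminus\mathfrak m$ of degree $n_j$ on each geometric component.
- $\mathrm{Pic}$ parametrizes line bundles of these degrees on $\mathscr C$, trivialized along $\mathfrak m$.
- $J$ is the generalized Jacobian, under which $\mathrm{Pic}$ is a torsor (*cf.* [Se1], chapter V).

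The markings of level $j$ define morphisms
$$W\xrightarrow{\ \mathrm{div}\ }\mathrm{Div}\xrightarrow{\ \mathrm{cl}\ }\mathrm{Pic},$$
and we also write $\mathrm{cl}$ for the composite. The first takes values in the open set $\mathrm{Div}^\circ$ defined by condition *i)*. It is étale, since $W$ and $\mathrm{Div}^\circ$ are étale over the same configuration space. The second is a bundle of affine spaces, by Riemann–Roch and the choice of $n_j$.

Let $I$ be the set of pairs $i=(\tau,\zeta)$ with $\tau$ of level $j$ and $\operatorname{Im}\zeta>0$. Let $C_i=\tau/Z\subset Q$, and define $z_i=g_\tau^k\in Z$ by the condition $\zeta^{km/p}=\omega$. Since $\mu_m^*$ has no real point, an element of $\mathrm{Div}^\circ(M)$ is a family $(D_i)_{i\in I}$ of $C_i$-invariant divisors on $V_{M_{\mathbf C}}$. For these new divisors, condition *iii)* says that the layer with group $Z$ has monodromy $z_i$ around $D_i$.

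## 3. Covers over the complex disc

We keep the notation of section 2.3. Let $\iota$ be complex conjugation, and put $\hat Q=Q\times\langle\iota\rangle$ and $\hat Q'=Q'\times\langle\iota\rangle$. Let $N_Q$ and $\hat N$ be the Sylow $p$-subgroups of $Q$ and $\hat Q$. They are normal, they act trivially on $Z$, and they coincide unless $p=2$.

### 3.1. Models and condition (S)

A *model* of $V$ is a smooth complex surface $Y$ which is a $\hat Q$-equivariant proper modification of the normalization of $\mathbf D\times\mathbf P^1(\mathbf C)$ in $M_{\mathbf C}(V)$. The involution $\iota$ acts antiholomorphically. The projection $f:Y\to\mathbf D$ is proper, and its fibres $Y_x$ are smooth and connected outside a discrete set. For $U\subset Y$, we put $U^*=U\setminus Y_0$.

We use the dictionary given by Grauert's coherence theorem, theorems A and B on $\mathbf D$, and relative GAGA. The meromorphic functions on $Y$ form the field $M_{\mathbf C}(V)$, and horizontal irreducible curves correspond to closed points of $V_{M_{\mathbf C}}$. A holomorphic line bundle on $Y$ has a meromorphic section, so it defines a line bundle on $V_{M_{\mathbf C}}$. By the Grauert–Remmert extension theorem, a finite covering of the complement of a divisor in $Y$ defines a cover of $V_{M_{\mathbf C}}$.

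For $\tau$ of level less than $j$, the inverse image of $\Delta_{\tau,\zeta}$ defines a *marked curve* $B_{\tau,\zeta}\subset Y$, possibly reducible. Its stabilizer in $\hat Q$ is $\langle c_\tau\rangle$. The distinct translates of the marked curves have no common component, and they contain every horizontal curve fixed by a nontrivial element of $N_Q$.

**Definition 3.1.** The cover $V$ satisfies **condition (S)** if the following holds in every model $Y$. Whenever an irreducible curve $\Gamma\not\subset Y_0$ is fixed pointwise by a nontrivial element of $N_Q$, its stabilizer in $\hat N$ is a cyclic subgroup of $N_Q$.

This makes sense for any marked cover over $M$. It holds automatically for horizontal curves, and it is empty in level $0$. **We assume from now on that $V$ satisfies condition (S).**

**Lemma 3.2.** *The points of $Y^*$ with nontrivial stabilizer in $N_Q$ form a disjoint union of smooth curves and isolated points. The stabilizer in $\hat N$ of each connected component is a cyclic subgroup of $N_Q$.*

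*If $p=2$, the remaining points of $Y^*$ with nontrivial stabilizer in $\hat N$ are the fixed points of $\iota$. Moreover, for real $x$ outside a discrete set, $Y_x^\iota$ is the full inverse image of $\mathbf P^1(\mathbf R)$.*

*Proof.* Let $y\in Y^*$ have stabilizer $S$ in $\hat N$, and suppose that $S_0=S\cap N_Q$ is nontrivial. A non-cyclic $p$-subgroup of $\mathrm{GL}_2(\mathbf C)$ contains a nontrivial scalar. If $S_0$ contains such a scalar, blow up the orbit of $y$ and apply (S) to the exceptional curve. It follows that $S=S_0$ is cyclic.

Otherwise $S_0$ is cyclic. If moreover $p=2$, its involution is a reflection, whose fixed curve is stable under $S$. Condition (S) again gives $S=S_0$.

Near $y$, the locus in question is therefore the fixed set of one group of order $p$, so it is smooth. Condition (S) applies to its components of dimension one.

Let $p=2$, so that $H=1$. For general real $x$, the cover $Y_x\to\mathbf P^1$ has no real branch point and splits at $\infty$. It therefore splits over all of $\mathbf P^1(\mathbf R)$. If an involution $g\iota$ has a fixed point, it fixes a totally real surface. This surface contains an unramified point of such a fibre above $\mathbf P^1(\mathbf R)$. That point is fixed by $\iota$, so $g=1$. ∎

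### 3.2. Topological solutions

Call a cyclic $p$-subgroup $C$ of $Q$ *split* if its inverse image in $Q'$ is not cyclic. This inverse image is then isomorphic to $C\times Z$. A nontrivial $C$ is split if and only if its subgroup of order $p$ is split. The cyclic $p$-subgroups that are not split are exactly the $C_i$, and they include the trivial group.

Put $\Sigma=\coprod_{i\in I}\hat Q/C_i$ and $\mathbf T=(\mathbf C^*)^\Sigma$. Define an equivariant surjection
$$\theta:\pi_1(\mathbf T)=\mathbf Z^\Sigma\to Z,\qquad \gamma C_i\mapsto\gamma z_i\gamma^{-1}.$$
It corresponds to a $\hat Q$-equivariant isogeny $\mathbf T'\to\mathbf T$ with kernel $Z$.

If $C_0$ is split of order $p$, it acts freely on $\Sigma$, and $\theta$ is constant on its orbits. Hence $\theta$ kills the fundamental group of the subtorus $\mathbf T^{C_0}$, and the inclusion of this subtorus lifts uniquely to a homomorphism
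$$\kappa:\mathbf T^{C_0}\to\mathbf T'. \tag{1}$$

Let $U\subset Y$ be stable under $\hat Q$. Let $\mathscr L=(\mathscr L_i)$ be a family of topological complex line bundles on $U$, with $\mathscr L_i$ equivariant under $C_i$. It defines a $\hat Q$-equivariant principal $\mathbf T$-bundle $\mathscr L^\times\to U$. A point above $y$ is a family of nonzero vectors $v_{i,\gamma}\in(\mathscr L_i)_{\gamma^{-1}y}$, for $i\in I$ and $\gamma\in\hat Q$, such that $v_{i,\gamma c}=c^{-1}v_{i,\gamma}$ for $c\in C_i$.

A family $s=(s_i)$ of invariant sections defines an equivariant section of $\mathscr L^\times$ away from the translates of its zeros and poles.

**Definition 3.3.** A *lift* of a $\hat Q$-space is a principal $Z$-bundle over it, with an action of $\hat Q'$ that extends the action of $Z$ and covers that of $\hat Q$. A *topological solution* on $U$ is a family $\mathscr L$ together with a lift of $\mathscr L^\times$ whose monodromy on the fibres is $\theta$.

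For fixed $\mathscr L$, these lifts form a gerbe with band $Z$ over $[U/\hat Q]$. With a suitable sign convention, its class is
$$\alpha-\theta_*\big((c_1(\mathscr L_i))_i\big)\in H^2_{\hat Q}(U;Z). \tag{2}$$
Here $\alpha$ is the class of the extension $\hat Q'$, and we use the identification $H^2_{\hat Q}(U;\mathbf Z^\Sigma)=\bigoplus_iH^2_{C_i}(U;\mathbf Z)$.

If a solution is given on a closed subpolyhedron $A$, the obstruction to extending it lies in $H^2_{\hat Q}(U,A;Z)$. Tensoring $\mathscr L_i$ by a bundle trivialized on $A$ changes this obstruction by the image of the relative Chern class. All the closed sets below are semianalytic, so they are subpolyhedra and equivariant neighbourhood deformation retracts.

We need two examples. In both, $B\subset Y$ has stabilizer $S\subset\hat Q$ and its distinct translates are disjoint. It then suffices to describe the lift above $B$.

*Trivial solutions.* Given a homomorphic section $\sigma:S\to\hat Q'$, take trivial bundles and the lift $B\times\mathbf T'$, on which $\sigma(S)$ acts diagonally.

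*Ramified solutions.* Let $B=B_{\tau,\zeta}^*$, with $\operatorname{Im}\zeta>0$, and suppose that $\langle c_\tau\rangle\subset Q$ is not split. Choose $i$ with $C_i=\langle c_\tau\rangle$, and a faithful character $\chi$ of the inverse image of $C_i$ such that $\chi(z_i)=\omega$. Let $e$ be the order of $g_\tau$ in $Q$. Choose an integer $a\ge1$, necessarily prime to $p$, such that
$$\chi(g_\tau)=\zeta^{am/pe}.$$
Let $\mathscr L_i|_B$ be the constant bundle with character $\chi^p$, and take all other restrictions of the bundles to translates of $B$ to be trivial. Then $\mathscr L^\times|_B=B\times\mathbf C^*\times\mathbf T_1$, where $\mathbf T_1\subset\mathbf T$ is the product of the remaining factors. The lift is the contracted product of $\mathbf T'|_{\mathbf T_1}$ with the cover $w^p=v$ of $\mathbf C^*$, the action on $w$ being given by $\chi$.

For each $i$, let $R_i$ be the sum of the divisors $aB_{\tau,\zeta}$ for which the index $i$ has been chosen.

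**Lemma 3.4.** *Extend a ramified solution to a neighbourhood of $B$. Let $u$ be a local equation of $B$ at a general point. Pull the lift back by a family of invariant sections whose coordinate $v$ is $u^a$ times a continuous unit, and whose other coordinates are continuous units. The resulting cover is ramified along $B$, and $g_\tau$ acts on its normal line by $\zeta^{m/pe}$.*

*Proof.* We may assume that $g_\tau$ multiplies $u$ by $\zeta^{m/e}$. The unit $v/u^a$ is then invariant, so it has a local invariant $p$-th root. Along $B$, the other coordinates lie in the connected torus $\mathbf T_1^{g_\tau}$, whose inverse image in $\mathbf T'$ is fixed by $g_\tau$. The cover is thus locally $w^p=u^a$, with $g_\tau$ acting on $w$ by $\chi(g_\tau)$. Its normalization is given by $u=u'^p$ and $w=u'^a$, and the claim follows. ∎

### 3.3. Local construction of solutions

Fix $w_0\in W(\Omega^c)$. Near $Y_0$, it provides horizontal divisors $D_i^0$. After blowing up, we may assume that the translates of the section $\xi$ by $Q$ are disjoint, and that their union $\Xi$ does not meet the $D_i^0$. Choose $\varepsilon>0$ such that, for $0<|x|\le\varepsilon$, the fibre $Y_x$ is smooth and $w_0$ specializes to a marked cover.

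Over $|x|\le\varepsilon$, put $\mathscr L_i^0=\mathscr O(D_i^0+R_i)$, with canonical section $s_i^0$. Away from $Y_0$ and from the translates of these divisors, $s^0$ trivializes $(\mathscr L^0)^\times$. There, form the contracted product of $\mathbf T'$ with the lift defined by $w_0$.

The lift defined by $w_0$ has monodromy $z_i$ around $D_i^0$, and $z_i^a$ around a component of $R_i$ of multiplicity $a$. The contracted product therefore has trivial monodromy around these divisors and extends across them. We obtain a topological solution over $0<|x|\le\varepsilon$, whose pullback by $s^0$ is the cover $w_0$.

Put
$$A=f^{-1}(\{|x|\le\varepsilon\})\ \cup\ \Xi\ \cup\ \{y : y\text{ has nontrivial stabilizer in }\hat N\}.$$

**Lemma 3.5.** *This solution extends to $A^*$. The extension is a trivial solution along $\xi^*$ and along the components of lemma 3.2 with split stabilizer. It is a ramified solution along the marked curves with non-split stabilizer.*

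*Proof.* We treat the pieces in turn, one in each orbit of $\hat Q$. By lemma 3.2 they are disjoint, except that $\Xi$ meets $Y^\iota$.

Along $\xi^*$, take the trivial solution with $\sigma(\iota)=\iota$. Along a marked curve with $\langle c_\tau\rangle$ split, take the trivial solution with $\sigma(c_\tau)=c_\tau$. Over $0<|x|\le\varepsilon$, identify these with the given solution by means of $s^0$ and of the base point or the marking of $w_0$.

Along a marked curve $B$ with $\langle c_\tau\rangle=C_i$ not split, take the ramified solution. Over $0<|x|\le\varepsilon$, the curve $B$ is a union of punctured discs, on which $C_i/\langle g_\tau\rangle$ acts freely. The element $g_\tau$ acts on $\mathscr L_i^0|_B$ by $\chi^p(g_\tau)$, so the two families of bundles are isomorphic there. The two lifts then differ by a $C_i$-equivariant principal $Z$-bundle on $B$. The group $\langle g_\tau\rangle$ acts trivially on this bundle, by lemma 3.4 and condition *iii)* for $w_0$. It thus comes from $B/C_i$, and is the bundle of $p$-th roots of an invariant continuous unit. We remove it by changing the isomorphism of line bundles by this unit.

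Let $B$ be a component contained in a fibre, with stabilizer $S\subset\hat Q$. The Sylow $p$-subgroup $C$ of $S$ is cyclic. If $C$ is split, then $\alpha|_S=0$ and we take a trivial solution. Otherwise $C=C_i$ for some $i$. The maps $H^2(C,\mathbf Z)\to H^2(C,Z)\to H^2(S,Z)$, the second being corestriction, are surjective. We can therefore make (2) vanish by taking for $\mathscr L_i|_B$ a constant bundle with a suitable character, and trivial bundles elsewhere.

Finally, let $p=2$. On $Y^\iota$, take trivial bundles, identified with $\mathscr L^0$ by $s^0$. We need a lift of $Y^\iota$ extending the one already given over $0<|x|\le\varepsilon$ and along $\Xi$. The involution $\iota$ acts trivially on the given lift, since the covers $w_0(x)$ also split over $\mathbf P^1(\mathbf R)$. It suffices to extend it as a $Q'$-covering of $Y^\iota/Q$. The obstruction vanishes by lemma A.2. ∎

### 3.4. Extension to the disc and return to algebra

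**Lemma 3.6.** *The bundles $\mathscr L_i$ extend to $Y$ in such a way that the solution extends to $Y^*$.*

*Proof.* By proposition A.1, we have $H^3_{C_i}(Y,A;\mathbf Z)=0$, so the bundles extend. The obstruction to extending the solution lies in $H^2_{\hat Q}(Y^*,A^*;Z)=H^2_{\hat Q}(Y,A;Z)$.

Choose $i$ with $C_i=1$. Both maps in
$$H^2(Y,A;\mathbf Z)\to H^2(Y,A;\mathbf F_p)=H^2_{\hat Q}(Y,A;\mathbf F_p[\hat Q])\xrightarrow{\ \theta_*\ }H^2_{\hat Q}(Y,A;Z)$$
are surjective. This follows from proposition A.1, applied to $\mathbf Z$ and to the kernel of $\mathbf F_p[\hat Q]\to Z$. We kill the obstruction by tensoring $\mathscr L_i$ by a bundle trivialized on $A$. ∎

Consider the coherent sheaf on $\mathbf D$
$$\mathscr E=\bigoplus_{i\in I}\big(R^1f_*\mathscr O(-\Xi)\big)^{C_i}.$$
It is unchanged by further blow-ups, so it does not depend on $w_0$. Its meromorphic sections form $\operatorname{Lie}J(M)$. The exponential sequence for bundles trivialized along $\Xi$ gives homomorphisms
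$$\exp:\mathscr E(\mathbf D)\to J(M),\qquad \exp:\mathscr E_0\to J(\Omega^c),$$
which induce the exponential of $J_x$ on the fibres.

We have $H^2(Y,\mathscr O(-\Xi))=0$, since $\mathbf D$ is Stein and $f$ has fibres of dimension one. The equivariant exponential sequence therefore gives each $\mathscr L_i$ an invariant holomorphic structure for which its trivialization along $\Xi$ is holomorphic.

We describe holomorphic structures by $\bar\partial$-operators, using a smooth structure that agrees with that of $\mathscr L_i^0$ near $Y_0$. Near this fibre, the new operators differ from those of the $\mathscr L_i^0$ by invariant $\bar\partial$-closed $(0,1)$-forms whose pullbacks to $\Xi$ vanish. Let $\eta_0\in\mathscr E_0$ be their class.

On the generic fibre, $\mathscr L_i(-R_i)$ descends to $V/C_i$, because stabilizers act trivially on its fibres, as one checks near $Y_0$. These bundles define a point $\ell\in\mathrm{Pic}(M)$, and
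$$\ell=\mathrm{cl}(w_0)+\exp(\eta_0)\quad\text{in }\mathrm{Pic}(\Omega^c). \tag{3}$$

Now let $\eta\in\mathscr E(\mathbf D)$ and $D\in\mathrm{Div}^\circ(M)$ satisfy $\mathrm{cl}(D)=\ell+\exp(\eta)$. Add forms representing $\eta$ to the $\bar\partial$-operators. Then $\mathscr L_i$ has a unique invariant meromorphic section $s_i$ which has horizontal divisor $D_i+R_i$ and equals $1$ along $\Xi$. Pull the topological solution back by $s=(s_i)$. We obtain a lift of the complement of a divisor in $Y$, hence a $Q'$-cover $V'$ over $M$ lifting $V$.

We mark this cover as follows.

- The trivial solution along $\xi^*$ provides a base point, fixed by $\iota$.
- Let $B$ be a marked curve with split stabilizer, and let $C_0\subset\langle g_\tau\rangle$ have order $p$. Outside a discrete set, $s$ maps $B$ to $\mathbf T^{C_0}$. Composing with the map $\kappa$ of (1) gives a $\langle c_\tau\rangle$-equivariant section of $V'\to V$ above $B$, which lifts the marking.
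- Along a marked curve with non-split stabilizer, take the full inverse image. It satisfies condition *iii)* by lemma 3.4.
- In level $j$, take the divisors $D_i$, around which the monodromy is $z_i$.

The markings with $\operatorname{Im}\zeta<0$ are obtained by applying $\iota$. There is no other horizontal ramification. We have thus constructed a point $w\in W(M)$ with $\mathrm{div}(w)=D$.

**Lemma 3.7.** *The cover $V'$ satisfies condition (S).*

*Proof.* Let $\Gamma'$ be a vertical curve over $x\ne0$ in a model of $V'$, fixed pointwise by a nontrivial $p$-element of $Q'$. Let $S'$ be its stabilizer in the Sylow $p$-subgroup of $\hat Q'$. The valuation defined by $\Gamma'$ restricts to that of a curve $\Gamma$ in some model of $V$ dominating $Y$. The stabilizer $S\subset\hat N$ of $\Gamma$ is the image of $S'$.

*Suppose that no nontrivial element of $N_Q$ fixes $\Gamma$ pointwise.* Then $V'\to V$ is ramified along $\Gamma$. Let $\lambda\in\mathbf Z^\Sigma$ be the winding vector of $s$ around $\Gamma$, so that $\theta(\lambda)\ne1$. The group $S$ preserves $\lambda$ up to sign, and signs occur only for $p=2$. Hence $\lambda$ is invariant modulo $p$.

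As $\theta$ is constant on the orbits of $S$ in $\Sigma$, only orbits of one element can contribute to $\theta(\lambda)$. So $S$ lies in a conjugate of some $C_i$. The inverse image of this conjugate is a cyclic $p$-subgroup of $Q'$, and it contains $S'$.

*Suppose that a subgroup $C_0\subset N_Q$ of order $p$ fixes $\Gamma$ pointwise.* The image of $\Gamma$ in $Y$ lies in a component $B$ of lemma 3.2, and $S$ lies in the cyclic stabilizer $C\subset N_Q$ of $B$. If $C$ is not split, we conclude as before. If $C$ is split, it suffices to show that there are $p$ distinct curves above $\Gamma$, for then $S'\simeq S$.

The solution is trivial on a neighbourhood of $B$. There the cover has the form
$$w^p=\prod_{b\in\Sigma}t_b^{k_b},$$
where the $t_b$ are the coordinates of $s$ and the integers $k_b$ are constant on the orbits of $C_0$. These orbits are free. The right-hand side is therefore $\prod_{h\in C_0}\varphi\circ h$, for a monomial $\varphi$ in the $t_b$.

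Let $\Gamma^\circ$ be $\Gamma$ with a suitable finite set removed. Near a point of $\Gamma^\circ$, with local equation $u$, each $t_b$ is a continuous unit times a power of $u$ or of $\bar u$. An element $h\in C_0$ fixes $\Gamma$ and acts on its normal bundle by a constant. Hence $(\varphi\circ h)/\varphi$ extends continuously across $\Gamma^\circ$ and is a nonzero constant on it.

It follows that $\varphi^{-p}\prod_h\varphi\circ h$ has a continuous $p$-th root on a neighbourhood of all of $\Gamma^\circ$. The cover is trivial there, as required. ∎

**Remark 3.8.** We have no control over the points of the disc at which branch points collide. The lemma says that these collisions do not obstruct the next step, because the new branch divisor is a norm from $V$ or from one of the curves $V/C_i$.

Let us gather the results of this section.

**Proposition 3.9.** *Let $w_0\in W(\Omega^c)$. There exist $\ell\in\mathrm{Pic}(M)$ and $\eta_0\in\mathscr E_0$ satisfying (3), with the following property. For all $\eta\in\mathscr E(\mathbf D)$ and $D\in\mathrm{Div}^\circ(M)$ such that $\mathrm{cl}(D)=\ell+\exp(\eta)$, there is a point $w\in W(M)$ above $D$ such that:*

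*i) the cover $w$ satisfies condition (S);*

*ii) for small $x>0$, a path $(\gamma_t)$ in $W_x(\mathbf R)$ starting at $w_0(x)$ ends at $w(x)$, provided that $\mathrm{div}(\gamma_1)=D(x)$ and $\mathrm{cl}(\gamma_t)=\mathrm{cl}(w_0(x))+\exp(v_t)$ for a path $(v_t)$ from $0$ to $(\eta_0+\eta)(x)$ in $\operatorname{Lie}J_x(\mathbf R)$.*

*Proof.* Only *ii)* remains. Let $\beta$ be a family of invariant $(0,1)$-forms on $Y_x$, and let $D'\in\mathrm{Div}^\circ_x(\mathbf R)$ have class $\mathrm{cl}(w_0(x))+\exp[\beta]$. Add $\beta$ to the operators of $\mathscr L^0|_{Y_x}$ and carry out the above construction on this one fibre. It gives a point $\Psi(\beta,D')\in W_x(\mathbf R)$ above $D'$. This point depends continuously on $(\beta,D')$, since the normalized sections do.

We have $\Psi(0,\mathrm{div}\,w_0(x))=w_0(x)$. We also have $\Psi(\beta_1,D(x))=w(x)$ for a representative $\beta_1$ of $(\eta_0+\eta)(x)$. Choose a path $(\beta_t)$ from $0$ to $\beta_1$ with $[\beta_t]=v_t$. Then $\Psi(\beta_t,\mathrm{div}\,\gamma_t)$ and $\gamma_t$ lift the same path through the separated étale map $\mathrm{div}$, and they start at the same point. They therefore coincide. ∎

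## 4. The inverse Galois problem over the arithmetic disc

### 4.1. Patching

**Proposition 4.1.** *Let $V\in\mathscr H_{j-1}(E)$ satisfy condition (S) and lift to $\mathscr H_r(F)$. Then $V$ lifts to a point of $\mathscr H_j(E)$ with the same two properties.*

*Proof.* Let $w_F\in W(F)$ be a point that lifts to $\mathscr H_r(F)$. Choose $e_1,\dots,e_d\in\mathscr E(\mathbf D)$ forming a basis of $\operatorname{Lie}J(M)$ over $M$, and put
$$\Lambda_\nu=\bigoplus_kX^\nu\,\mathbf R[\![X]\!]\,e_k.$$
Fix $\nu$ so large that the exponential of lemma B.4 maps $\Lambda_\nu$ isomorphically onto an open subgroup of $J(\Omega)$. Choose a neighbourhood $\mathscr N\subset W(\Omega)$ of $w_F$ as in that lemma, with $\mathrm{cl}(\mathscr N)\subset\mathrm{cl}(w_F)+\exp\Lambda_\nu$.

Let $\mathscr V$ be the set of points of $W(F)\cap\mathscr N$ that lift to $\mathscr H_r(F)$. By lemma B.3, the sets $\mathscr V$, $\mathrm{div}(\mathscr V)$ and $\mathrm{cl}(\mathscr V)$ are open for the topology of $F$. In particular, $\mathscr U=\mathrm{cl}(\mathscr V)-\mathrm{cl}(w_F)$ is a neighbourhood of $0$ in $J(F)$. Let $\nu'\ge\nu$ be the integer given by proposition B.5 for $\mathscr U$ and $\nu$.

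Choose a convergent point $w_0\in\mathscr N$ with $\mathrm{cl}(w_0)=\mathrm{cl}(w_F)+\exp(v_0)$ and $v_0\in\Lambda_{\nu'}$. Let $\ell$ and $\eta_0$ be given by proposition 3.9. By theorem B, there is $\eta'\in\mathscr E(\mathbf D)$ with $\eta_0+\eta'\in\Lambda_{\nu'}$.

Proposition B.5 now provides $\lambda\in\mathscr U$ and $\eta''\in\mathscr E(\mathbf D)$, with $\eta''\in\Lambda_\nu$, such that $\lambda=\exp(v_0+\eta_0+\eta'+\eta'')$. Put $\eta=\eta'+\eta''$. By (3), we have
$$\mathrm{cl}(w_F)+\lambda=\ell+\exp(\eta)\quad\text{in }\mathrm{Pic}(\Omega).$$
The left-hand side is defined over $F$ and the right-hand side over $M$. This class is therefore defined over $E$.

Its fibre in $\mathrm{Div}$ is an affine space over $E$ that meets $\mathrm{div}(\mathscr V)$. Since $E$ is dense in $F$, we can find $w_1\in\mathscr V$ in this class such that $D=\mathrm{div}(w_1)$ is defined over $E$. The point $w_1$ is algebraic over $E$, hence convergent.

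Let $w\in W(M)$ be the point attached to $\eta$ and $D$ by proposition 3.9. Join $w_0$ to $w_1$ by a family $(w_t)$ as in lemma B.4, and put $v_t'=\log(\mathrm{cl}(w_t)-\mathrm{cl}(w_0))$. We have $v'_0=0$ and $v'_1=\eta_0+\eta$. For small $x>0$, the paths $w_t(x)$ and $v'_t(x)$ satisfy the hypotheses of proposition 3.9 *ii)*.

Thus $w_1(x)=w(x)$ for all small $x>0$, so $w_1=w$. This point is defined over $F\cap M=E$. It satisfies condition (S) and lifts to $\mathscr H_r(F)$. ∎

By proposition 2.2, the cover $V_0$ satisfies the hypotheses of proposition 4.1. After $r$ steps we obtain the following result.

**Theorem 4.2.** *With the data of section 1, the cover $V_0$ lifts to a geometrically connected $G$-cover of $\mathbf P^1_E$ that is unramified at $\infty$ and has an $E$-point above $\xi_0$.*

### 4.2. Conclusion and generalizations

Let $K$ be a number field with ring of integers $\mathscr O_K$. Consider the series in $\mathscr O_K[\![X]\!]$ that converge on $\mathbf D$ under every complex embedding of $K$, and let $E_K$ be their fraction field. It contains $E$.

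**Theorem 4.3.** *Every finite supersolvable group is the Galois group of a regular extension of $E_K(T)$.*

*Proof.* Regularity is preserved by extension of scalars, so we may take $K=\mathbf Q$. We show by induction on $|G|$ that there is a geometrically connected $G$-cover with an unramified $E$-point above $\infty$.

Let $p$ be the largest prime dividing $|G|$. The Sylow $p$-subgroup $N$ of $G$ is normal and has a supersolvable complement $H$, and the chief factors of $G$ have prime order (*cf.* [Hu], VI.9). If $p=2$, then $H=1$. The induction hypothesis provides $V_0$, and theorem 4.2 applies. ∎

**Corollary 4.4.** *Let $G$ be a finite solvable group with a normal subgroup $L$ such that $G/L$ is supersolvable and the Sylow subgroups of $L$ are abelian. Then $G$ is the Galois group of a regular extension of $E_K(T)$.*

*Proof.* We argue by induction on $|G|$. If $L$ lies in the Frattini subgroup $\Phi$ of $G$, then $G$ is supersolvable by a theorem of B. Huppert (*cf.* [Hu], VI.8).

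Otherwise, choose a chief factor $L_1/(L\cap\Phi)$ of $G$ with $L_1\subset L$. The group $L_1$ is nilpotent by a theorem of W. Gaschütz (*cf.* [Hu], III.3), hence abelian. As $L_1\not\subset\Phi$, there is a proper subgroup $U$ with $G=L_1U$. By induction, $U$ is regular over $E_K$.

A split extension of a regular group by an abelian kernel is regular (*cf.* [FJ], §16.4). Hence $L_1\rtimes U$ is regular, and so is its quotient $G$. ∎

**Remark 4.5.** The proof of lemma 3.7 uses in an essential way that $Z$ is cyclic. For a chief factor of higher rank, a new branch curve would meet translates of itself with independent inertia. Condition (S) would fail at these crossings. The method therefore does not reach all solvable groups.

## Appendix A. Vanishing theorems on a surface fibred over the disc

We use the notation of section 3.3. Let $\mathbf A=\{\varepsilon\le|x|<1\}$ and $Y^+=f^{-1}(\mathbf A)$.

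**Proposition A.1.** *Let $S$ be a subgroup of $\hat Q$ and $K$ a finitely generated $S$-module. Suppose that the order of the stabilizer in $S$ of each point of $Y\setminus A$ is invertible on $K$. Then $H^3_S(Y,A;K)=0$.*

*Proof.* By excision, we may replace $Y$ by $Y^+$. The section $\xi$ has a tubular neighbourhood $\mathbf A\times\mathbf C$, compatible with $f$ and $\iota$, which is disjoint from its other translates by $Q$. Let $\xi'$ be the section $x\mapsto(x,\sqrt{-1})$. Its translates by $\hat Q$ are disjoint, and they avoid $A$ over $|x|>\varepsilon$.

Remove from $Y^+$ the translates of a thin open tube around $\xi'$, and call the result $Y^\circ$. In the long exact sequence, the tubes contribute copies of the cohomology of $(\mathbf A,\partial\mathbf A)\times(D^2,S^1)$. This is zero, since $\mathbf A$ deformation retracts onto $\partial\mathbf A=\{|x|=\varepsilon\}$. We may thus replace $Y^+$ by $Y^\circ$.

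Let $\pi:Y^\circ\to Y^\circ/S$ be the projection, and let $K_!$ be the constant sheaf on $Y^\circ\setminus A$, extended by zero. By the hypothesis on stabilizers, the group to compute is $H^3(Y^\circ/S,\mathscr F)$, where $\mathscr F=(\pi_*K_!)^S$. Let $R^q$ be the higher direct images of $\mathscr F$ under the proper map $Y^\circ/S\to\mathbf A/S$. The base and the fibres have real dimension two, so only $H^1(R^2)$ and $H^2(R^1)$ can contribute.

For $|x|>\varepsilon$ outside a discrete set, every component of $Y_x\setminus A$ contains one of the removed discs. This is clear when $A\cap Y_x$ is finite. In the remaining case, $p=2$ and $x$ is real. By lemma 3.2, each component then covers a half-plane, so its closure contains a point of $\Xi$. Near each such point, discs have been removed on both sides of $Y_x^\iota$.

Hence $H^2(Y_x^\circ,K_!)=0$ for these $x$. The trace map $\pi_*K_!\to\mathscr F$ is surjective, so the stalk of $R^2$ also vanishes. Thus $R^2$ has discrete support, and $H^1(R^2)=0$.

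By Ehresmann's theorem, $R^1$ is locally constant on an open set $U$ obtained by removing a discrete set from the interior of the surface $\mathbf A/S$. The complement of $U$ has dimension at most one. So $H^2(R^1)$ is a quotient of the second cohomology of the extension by zero of $R^1|_U$. By Poincaré duality, this is a group of $0$-cycles on $U$ with local coefficients, modulo boundaries, all supports being closed in $\mathbf A/S$. Every such cycle is the boundary of a locally finite family of paths in $U$ along which $|x|$ tends to $1$. The group is therefore zero. ∎

**Lemma A.2.** *Let $p=2$. Let $P=(Y^+)^\iota/Q$, and let $\partial\subset P$ be the union of the part above $|x|=\varepsilon$ and the image of $\Xi^\iota$. Then $H^2(P,\partial;\mathbf F_2)=0$.*

*Proof.* It suffices to show that no component $U$ of the surface $P\setminus\partial$ is relatively compact in $P$. By symmetry, suppose that $U$ lies above $x>0$.

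The map from $U$ to the connected region $(\varepsilon,1)\times\mathbf R$, with coordinates $(x,T)$, is proper once restricted to the inverse image of this region. It thus has a degree modulo $2$. By lemma 3.2, the fibre of $P$ above a general $x$ maps bijectively to $\mathbf P^1(\mathbf R)$, so this degree is $1$. If $U$ were relatively compact, the degree would be $0$. ∎

## Appendix B. Arithmetic power series

### B.1. Rounding coefficients

The next two lemmas are of the kind used in [Ha1] and [FP2].

**Lemma B.1.** *Let $c\in\mathbf R^*$ and let $\Phi:\mathbf Z[\![X]\!]^d\to\mathbf R[\![X]\!]^d$ be a map. Suppose that, for all $n\ge0$, the congruence $t\equiv t'\pmod{X^n}$ implies*
$$\Phi(t)-\Phi(t')\equiv c\,(t-t')\pmod{X^{n+1}}.$$
*Then $\Phi(t)$ is holomorphic on $\mathbf D$ for some $t$.*

*Proof.* Choose the coefficients of $t$ successively, so that those of $\Phi(t)$ have absolute value at most $|c|/2$. ∎

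**Lemma B.2.** *The field $E$ is dense in $F$, and $F\cap M=E$.*

*Proof.* Let $a,b\in\mathbf Z[\![X]\!]$ with $b\ne0$. After removing a polynomial from $a$ and dividing by a power of $X$, we can apply lemma B.1 to $t\mapsto a+bt$. So $a+b\,\mathbf Z[\![X]\!]$ meets $\mathbf Z_{1^-}[\![X]\!]$. Applied to the pair $(b,Xb)$, this shows that every element of $F$ has a denominator in $\mathbf Z_{1^-}[\![X]\!]$. Density follows.

For the second assertion, it now suffices to consider $h\in\mathbf Z[\![X]\!]\cap M$. Choose $g\in M$ holomorphic, with $g(0)=1$, such that $gh$ is holomorphic. Lemma B.1, applied to $t\mapsto X^{-1}\log((1+Xt)/g)$, gives $t$ such that $(1+Xt)/g$ is holomorphic on $\mathbf D$. Then $1+Xt$ and $(1+Xt)h$ both lie in $\mathbf Z_{1^-}[\![X]\!]$. ∎

### B.2. Implicit functions

The argument for the next lemma is that of [Pop2].

**Lemma B.3.** *An étale morphism of smooth $F$-varieties induces a local homeomorphism on $F$-points. A smooth morphism of such varieties induces an open map.*

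*Proof.* By choosing étale coordinates, we reduce to the projection $(t,y)\mapsto t$ from a hypersurface $P(t,y)=0$, at the origin, with $\partial P/\partial y(0)=1$. For a suitable nonzero $b\in X\mathbf Z[\![X]\!]$, the polynomial $b^{-1}P(b^2t,by)$ has coefficients in $\mathbf Z[\![X]\!]$ and is congruent to $y$ modulo $X$. Hensel's lemma solves it uniquely, with $y\in\mathbf Z[t][\![X]\!]$. ∎

The same substitution works over $\Omega$, with $b$ a power of $X$. If the data are convergent, the analytic implicit function theorem shows that $y$ is holomorphic in $(X,t)$ near $\{0\}\times\mathbf C^d$.

Call a family of convergent points, indexed by $t\in[0,1]$, *analytic* if its coordinates have the form $X^{-k}h(X,t)$, with $h$ holomorphic near $\{0\}\times[0,1]$. Such a family specializes to a continuous path for small $x>0$.

**Lemma B.4.** *Let $W$ be a smooth $E$-variety. Each point of $W(\Omega)$ has arbitrarily small open neighbourhoods $\mathscr N$ in which convergent points are dense, and in which any two of them are joined by an analytic family.*

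*Let $J$ be a commutative algebraic group over $E$. Near the origin of $J(\Omega)$, the logarithm and the exponential are mutually inverse isomorphisms. They preserve convergent points and analytic families, and on convergent vectors the exponential specializes to that of $J_x$.*

*Proof.* For the first part, take balls in étale coordinates and join points by segments.

For the second, the logarithm is obtained by integrating the invariant differentials along segments in étale coordinates $t$. Rescale these coordinates by a large power of $X$. By the remarks above, the logarithm then has the form
$$t\mapsto t+Xh(X,t), \tag{4}$$
with $h\in\mathbf R[t][\![X]\!]^d$ holomorphic near $\{0\}\times\mathbf C^d$. Its inverse has the same form. ∎

### B.3. Factorization in a commutative group

**Proposition B.5.** *Let $J$ be a commutative algebraic group over $E$, let $e_1,\dots,e_d$ be a basis of $\operatorname{Lie}J(M)$, and put $\Lambda_\nu=\bigoplus_kX^\nu\mathbf R[\![X]\!]e_k$. Let $\mathscr U$ be a neighbourhood of $0$ in $J(F)$ and let $\nu$ be large. There is $\nu'\ge\nu$ such that, for every $v\in\Lambda_{\nu'}$, we can find $u_1,\dots,u_d\in X^\nu\mathbf R[\![X]\!]$, holomorphic on $\mathbf D$, with*
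$$\exp\Big(v+\sum_ku_ke_k\Big)\in\mathscr U.$$

*Proof.* Choose étale coordinates at the origin of $J$, defined over $E$, and use them to identify $\operatorname{Lie}J(\Omega)$ with $\Omega^d$. Choose a nonzero holomorphic function $a\in M$ such that $a$ times each standard basis vector is a holomorphic combination of the $e_k$.

By lemma B.3, there is a nonzero $b\in\mathbf Z[\![X]\!]$ such that each $t\in\mathbf Z[\![X]\!]^d$ gives a point $\lambda(t)\in\mathscr U$ near the origin with coordinates $bt$. We may multiply $b$ by any power of $X$. So we may assume that (4) applies to these points and that $n=\operatorname{ord}_X(b/a)\ge\nu$.

Choose $\nu'\ge\nu$ with $\Lambda_{\nu'}\subset b\,\mathbf R[\![X]\!]^d$. For $v\in\Lambda_{\nu'}$, put
$$\Phi(t)=X^{-n}a^{-1}\big(\log\lambda(t)-v\big).$$
By (4), this map satisfies the hypothesis of lemma B.1, with $c$ the leading coefficient of $b/a$. Choose $t$ such that $\Phi(t)$ is holomorphic on $\mathbf D$. Then $\log\lambda(t)-v=X^na\,\Phi(t)$ has the required form. ∎
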